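# The Bernstein–von Mises theorem for symmetric errors, by flipping signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae (2015) proved the semiparametric Bernstein–von Mises theorem for location, linear regression and random intercept models whose errors are unknown symmetric mixtures of normals. We give one short, self-contained proof of all three cases under the same hypotheses. The posterior of the error law, computed at the true regression coefficient, does not depend on the signs of the errors. Averaging over these signs bounds the total variation distance directly, so neither empirical process theory nor a separate proof of the $\sqrt n$ rate is needed. The argument also gives the limit of the joint posterior.

## 1. The theorem

We observe
$$Y_i=X_i\beta+e_i\in\mathbb R^m,\qquad i=1,\dots,n,$$
where $\beta\in\mathbb R^q$, the $X_i$ are fixed $m\times q$ matrices, and the $e_i$ are i.i.d. with density $p_\eta$.

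Fix $M>0$ and $0<\underline\sigma<\overline\sigma$. The nuisance parameter is a pair $\eta=(F,G)$. Here $F$ is a probability measure on $[-M,M]\times[\underline\sigma,\overline\sigma]$ that is invariant under $(z,\sigma)\mapsto(-z,\sigma)$, and $G$ is a symmetric probability measure on $[-M,M]$. With the weak topology, these pairs form a compact metrizable space $\mathcal H$. Writing $\phi_\sigma$ for the $N(0,\sigma^2)$ density, set
$$p_\eta(y)=\int\prod_{j=1}^m\Big(\int\phi_\sigma(y_j-b-z)\,dF(z,\sigma)\Big)\,dG(b),\qquad \ell_\eta=\log p_\eta .$$

This is the random intercept model. Linear regression is the case $m=1$, with the prior fixing $G$ to be the point mass at $0$. The location model has, in addition, $q=1$ and $X_i=1$.

The data are generated from $(\beta_0,\eta_0)$. Write $p_0=p_{\eta_0}$ and $\ell_0=\ell_{\eta_0}$, and let $|\cdot|$ denote the Euclidean or operator norm. We assume the following.

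* **Design.** $\sup_i|X_i|\le L<\infty$ and $\liminf_n\lambda_{\min}\big(n^{-1}\sum_iX_i^\top X_i\big)>0$.
* **Prior.** The prior is a fixed product probability measure $\Pi=\Pi_B\otimes\Pi_{\mathcal H}$. Near $\beta_0$, $\Pi_B$ has a positive continuous density $\pi$. Every neighbourhood of $\eta_0$ has positive $\Pi_{\mathcal H}$-mass.

An open parameter set for $\beta$ is covered by extending $\Pi_B$ by zero. With $e_i=Y_i-X_i\beta_0$, define
$$I=\int\nabla\ell_0\nabla\ell_0^\top p_0,\qquad V_n=\frac1n\sum_iX_i^\top IX_i,\qquad S_n=-\frac1{\sqrt n}\sum_iX_i^\top\nabla\ell_0(e_i).$$
Let $Q_n$ be the posterior of $\eta$ when $\beta_0$ is known:
$$dQ_n(\eta)\propto\prod_ip_\eta(e_i)\,d\Pi_{\mathcal H}(\eta).$$
Finally, put $d_{TV}(\nu,\mu)=\sup_A|\nu(A)-\mu(A)|$.

**Theorem.** *Let $\nu_n$ be the posterior law of $(\sqrt n(\beta-\beta_0),\eta)$. Then*
$$d_{TV}\big(\nu_n,\ N(V_n^{-1}S_n,V_n^{-1})\otimes Q_n\big)\to0\quad\text{in probability.}\tag{1}$$
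*In particular,*
$$\sup_A\Big|\Pi\big(\sqrt n(\beta-\beta_0)\in A\mid Y_1,\dots,Y_n\big)-N(V_n^{-1}S_n,V_n^{-1})(A)\Big|\to0\quad\text{in probability.}\tag{2}$$

## 2. Earlier proofs and what is new

Statement (2) is the main result of Chae [2, Theorems 3.3.1–3.3.3]. That work writes cluster sizes $m_i$, but its information matrix and proofs use a common size $m$. Section 6 below also covers bounded unequal sizes.

The most streamlined earlier proof that I know is due to Chae, Kim and Kleijn [3], who also treat mixed effects and series priors. Both proofs build on Bickel and Kleijn [1] and have five parts:

1. Posterior consistency is obtained from Hellinger entropy and testing theory. A further argument passes from convergence of densities to convergence of scores.
2. The score process indexed by $(\beta,\eta)$ is shown to be asymptotically tight, using entropy integrals and empirical process theory for non-identically distributed observations.
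3. The expected log likelihood ratio is expanded uniformly over misspecified $\eta$. Together with part 2, this gives uniform local asymptotic normality.
4. The marginal posterior is shown to contract at rate $n^{-1/2}$, by a decomposition into shells. This is described in [3] as the most difficult part of the analysis.
5. The parametric Bernstein–von Mises argument is applied to the integrated likelihood.

High-dimensional extensions of this approach appear in [4, 5]. Rosa's recent approach through Stein's method [6] uses smooth prior densities on finite-dimensional manifolds and the bounded Lipschitz distance, so it does not give (2).

**What is new.** We replace parts 2–5 by Taylor's formula and one average over signs. For part 1, a direct compactness argument suffices. The main probabilistic tools are Chebyshev's inequality and the bound $\cosh x\le e^{x^2/2}$, and no result from the cited papers is used. The joint statement (1), which is stronger than (2), requires no extra work. I do not claim to recover the broader prior classes of [3].

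**Credit for ideas.** The consistency argument is the classical one of Wald [9] and Schwartz [7]. Both [2] and [3] use symmetry to show that misspecified scores have mean zero. The independence of signs and absolute values is a classical device in adaptive estimation, where the score is estimated from absolute residuals; see [8, §25.8.1]. Our observation is that $Q_n$ can play the role of such an estimator, and that the resulting bound can be integrated over the whole consistency neighbourhood.

**Conventions.** By translation we take $\beta_0=0$, so the $Y_i=e_i$ are i.i.d. with density $p_0$. Positive constants $c,C$ do not depend on $n$ and may change from line to line. We fix $\lambda\in(0,1]$ such that, for all large $n$,
$$n^{-1}\sum_i|X_i\beta|^2\ge\lambda|\beta|^2\quad\text{for all }\beta,$$
and we consider only such $n$.

## 3. Smoothness of the model

For $f\in C^2(\mathbb R^m)$, put
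$$w(y)=(1+|y|)^3,\qquad \|f\|=\sup_y\frac{|f(y)|+|\nabla f(y)|+|\nabla^2f(y)|}{w(y)}.$$

**Lemma 1.** *Each $\ell_\eta$ is even, and $\ell_\eta(y)\le C-c|y|^2$ uniformly in $\eta$. The functions $\ell_\eta(\cdot-a)$ have finite norm and depend continuously, in this norm, on $(a,\eta)\in\mathbb R^m\times\mathcal H$.*

*Proof.* Evenness follows from the symmetry of $F$ and $G$. The density $p_\eta$ is the mixture, under $F^{\otimes m}\otimes G$, of the Gaussian densities
$$g_u(y)=\prod_j\phi_{\sigma_j}(y_j-b-z_j),$$
where $u=(z_1,\sigma_1,\dots,z_m,\sigma_m,b)$ ranges over a compact set. Uniformly in $u$,
$$e^{-C(1+|y|)^2}\le g_u(y)\le e^{C-c|y|^2},\qquad |\nabla^kg_u(y)|\le C(1+|y|)^kg_u(y)\quad(k=1,2).$$
Integrating over $u$ gives the same bounds for $p_\eta$. Since $\nabla\ell_\eta=\nabla p_\eta/p_\eta$ and $\nabla^2\ell_\eta=\nabla^2p_\eta/p_\eta-\nabla\ell_\eta\nabla\ell_\eta^\top$, we get
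$$|\nabla^k\ell_\eta(y)|\le C(1+|y|)^2\qquad(k=0,1,2).\tag{3}$$

The mixing measure is weakly continuous in $\eta$, and $\nabla^kg_u(y)$ is continuous in $(u,y)$. Hence $\nabla^kp_\eta(y)$ and $\nabla^k\ell_\eta(y)$ are continuous in $(\eta,y)$. If $(a_j,\eta_j)\to(a,\eta)$, it follows that
$$\nabla^k\ell_{\eta_j}(y-a_j)-\nabla^k\ell_\eta(y-a)\to0$$
uniformly on each ball $|y|\le\rho$. Outside that ball, (3) shows that this difference divided by $w(y)$ is $O(1/\rho)$, uniformly in $j$. ∎

The mixture form of $p_\eta$ is not used again. We record three consequences of the lemma.

* The function $d(\eta)=\|\ell_\eta-\ell_0\|$ is continuous and bounded on $\mathcal H$.
* The density $p_0$ has all moments. So $W_n=n^{-1}\sum_iw(Y_i)^2$ satisfies $EW_n\le C$ and, by Chebyshev's inequality, $P(W_n\le C)\to1$ for a suitable $C$.
* Integration by parts gives $I=-\int(\nabla^2\ell_0)\,p_0$. This matrix is positive definite, because $u^\top Iu=0$ with $u\ne0$ would make the density $p_0$ constant in the direction $u$. Thus the eigenvalues of $V_n$ lie in a fixed interval $[v,C]$ with $v>0$.

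## 4. Consistency

**Lemma 2.** *Take any prior on $\mathbb R^q\times\mathcal H$ that gives positive mass to every neighbourhood of $(0,\eta_0)$. For each $\delta>0$, the posterior mass of*
$$B_\delta=\{(\beta,\eta):|\beta|\le\delta,\ d(\eta)\le\delta\}$$
*tends to one in probability.*

*Proof.* Relative to the prior, the posterior has density proportional to $e^{-nK_n}$, where
$$K_n(\beta,\eta)=\frac1n\sum_i\big[\ell_0(Y_i)-\ell_\eta(Y_i-X_i\beta)\big].$$

*The mean of $K_n$.* We have $EK_n=n^{-1}\sum_iD(X_i\beta,\eta)$, where
$$D(a,\eta)=\int p_0(y)\big[\ell_0(y)-\ell_\eta(y-a)\big]\,dy\ge0$$
is a Kullback–Leibler divergence. By Lemma 1, $D$ is continuous and $D(a,\eta)\ge c|a|^2-C$. If $D(a,\eta)=0$, then $p_\eta(\cdot-a)=p_0$. Comparing means gives $a=0$, and then $d(\eta)=0$.

Put $t=\lambda\delta^2/2$. On the closed set $\{|a|^2+d(\eta)^2\ge t\}$, the ratio $D/(|a|^2+d^2)$ is continuous and positive, and it is bounded away from zero for large $|a|$. By compactness it has a lower bound $\kappa>0$. Hence $D\ge\kappa(|a|^2+d^2-t)$ everywhere. Averaging over $i$ gives
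$$EK_n\ge\kappa\big(\lambda|\beta|^2+d(\eta)^2-t\big)\ge\kappa t=:4\gamma\qquad\text{outside }B_\delta.\tag{4}$$
Also $D(0,\eta_0)=0$ and $|X_i|\le L$. So $EK_n\le\gamma$ on a bounded neighbourhood $B'$ of $(0,\eta_0)$ that does not depend on $n$.

*Bounded $\beta$.* At each fixed point, $K_n-EK_n\to0$ in probability by Chebyshev's inequality. Moreover,
$$|K_n(\beta,\eta)-K_n(\beta',\eta')|\le W_n\sup_{|X|\le L}\|\ell_\eta(\cdot-X\beta)-\ell_{\eta'}(\cdot-X\beta')\|,$$
and the same holds for $EK_n$ with $EW_n$ in place of $W_n$. On a compact set $\{|\beta|\le\rho\}\times\mathcal H$, Lemma 1 makes the supremum uniformly small for nearby points. Taking a finite net shows that $K_n-EK_n\to0$ uniformly on this set, in probability.

*Large $\beta$.* Lemma 1 and the inequality $|y-a|^2\ge|a|^2/2-|y|^2$ give
$$K_n\ge c|\beta|^2-CW_n.$$
For a large fixed $\rho$, with probability tending to one, this exceeds $3\gamma$ for all $|\beta|>\rho$.

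Thus, with probability tending to one, $K_n\ge3\gamma$ outside $B_\delta$ and $K_n\le2\gamma$ on $B'$. The posterior mass outside $B_\delta$ is then at most $e^{-n\gamma}$ divided by the prior mass of $B'$. ∎

## 5. Proof of the theorem

The following elementary inequality lets us ignore normalizing constants.

**Lemma 3.** *Let $\nu,\mu$ be probability measures, and suppose that $d\nu$ is proportional to $g\,d\mu$ on a set $U$, where $g\ge0$. Then*
$$d_{TV}(\nu,\mu)\le\nu(U^c)+\mu(U^c)+\int_U|g-1|\,d\mu.$$

*Proof.* We may assume $\nu(U)>0$. Put $f=g1_U$ and $z=\int f\,d\mu$. The conditional measure $\nu(\cdot\mid U)$ is at distance $\nu(U^c)$ from $\nu$, and it has $\mu$-density $f/z$. Its distance from $\mu$ is
$$\tfrac12\int|f/z-1|\,d\mu\le\tfrac12|1-z|+\tfrac12\int|f-1|\,d\mu\le\int|f-1|\,d\mu.\qquad∎$$

### Step 1. Reduction to one integral

Write $h=\sqrt n\beta$ and $\mu_n=N(V_n^{-1}S_n,V_n^{-1})\otimes Q_n$.

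Apply Lemma 2 to $\Pi$, and also to the product of $\Pi_{\mathcal H}$ with the point mass at $\beta=0$. Under the second prior, the posterior of $\eta$ is $Q_n$. Both conclusions remain true with $\delta$ replaced by a deterministic sequence $\delta_n\to0$ that decreases slowly enough. We take $\delta_n\le1$ and $\sqrt n\,\delta_n\to\infty$, and set
$$U_n=\{(h,\eta):|h|\le\sqrt n\,\delta_n,\ d(\eta)\le\delta_n\}.$$
Since $E|S_n|^2=\operatorname{tr}V_n\le C$, we have $S_n=O_P(1)$. Consequently
$$\nu_n(U_n^c)+\mu_n(U_n^c)\to0\quad\text{in probability.}$$

Put $a_i=X_ih/\sqrt n$. For large $n$, Bayes' formula gives $d\nu_n\propto e^{R_n}d\mu_n$ on $U_n$, where
$$R_n(h,\eta)=\sum_i\big[\ell_\eta(Y_i-a_i)-\ell_\eta(Y_i)\big]-h^\top S_n+\tfrac12h^\top V_nh+\log\frac{\pi(h/\sqrt n)}{\pi(0)}.$$
The density of $N(V_n^{-1}S_n,V_n^{-1})$ is at most
$$Ce^{h^\top S_n-v|h|^2/2}\le Ce^{|S_n|^2/v}\,e^{-v|h|^2/4},$$
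and $e^{|S_n|^2/v}=O_P(1)$. By Lemma 3, it therefore suffices to prove that
$$J_n:=\iint_{U_n}|e^{R_n}-1|\,e^{-v|h|^2/4}\,dh\,dQ_n(\eta)\to0\quad\text{in probability.}\tag{5}$$

### Step 2. Taylor's formula

Let
$$\xi_i=a_i^\top(\nabla\ell_0-\nabla\ell_\eta)(Y_i),\qquad \widehat V_n=-\frac1n\sum_iX_i^\top\nabla^2\ell_0(Y_i)X_i.$$
For some $t_i\in[0,1]$,
$$
\begin{aligned}
R_n-\sum_i\xi_i={}&\tfrac12\sum_ia_i^\top\big[\nabla^2\ell_\eta(Y_i-t_ia_i)-\nabla^2\ell_0(Y_i)\big]a_i\\
&+\tfrac12h^\top(V_n-\widehat V_n)h+\log\frac{\pi(h/\sqrt n)}{\pi(0)}.
\end{aligned}
$$
By Lemma 1 and uniform continuity on compact sets,
$$\omega_n:=\sup\big\{\|\ell_\eta(\cdot-a)-\ell_\eta\|:|a|\le L\delta_n,\ \eta\in\mathcal H\big\}\to0.$$
On $U_n$, the matrix in square brackets has norm at most $(\omega_n+\delta_n)w(Y_i)$. We also have $|\xi_i|\le\delta_n|a_i|w(Y_i)$ and $|a_i|^2\le L^2|h|^2/n$. Define
$$\varepsilon_n=L^2(\omega_n+\delta_n)W_n+|\widehat V_n-V_n|+\sup_{|\beta|\le\delta_n}\Big|\log\frac{\pi(\beta)}{\pi(0)}\Big|.$$
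Then, for every value of the data and every $(h,\eta)\in U_n$,
$$\Big|R_n-\sum_i\xi_i\Big|\le x\quad\text{and}\quad\sum_i\xi_i^2\le x,\qquad\text{where }x=\varepsilon_n(1+|h|^2).\tag{6}$$
The matrix $\widehat V_n$ has mean $V_n$, and its entries have variance $O(1/n)$. Hence $\varepsilon_n\to0$ in probability.

### Step 3. Flipping signs

For a nonnegative statistic $T$, write
$$E_sT=2^{-n}\sum_{s\in\{-1,1\}^n}T(s_1Y_1,\dots,s_nY_n).$$
The vectors $Y_i$ are independent and symmetric, so $E(E_sT)=ET$.

The functions $p_\eta$, $w$ and $\nabla^2\ell_0$ are even, while $\nabla\ell_\eta$ is odd. Therefore **flipping signs leaves $Q_n$ and $\varepsilon_n$ unchanged, and turns $\xi_i$ into $s_i\xi_i$.** By (6), for each fixed $(h,\eta)\in U_n$,
$$E_se^{\pm2R_n}\le e^{2x}\prod_i\cosh(2\xi_i)\le e^{2x+2\sum_i\xi_i^2}\le e^{4x}.$$
For every real $R$ we have $(e^R-1)^2\le(e^R-e^{-R})^2=e^{2R}+e^{-2R}-2$. The Cauchy–Schwarz inequality and the bound $e^u-1\le ue^u$ now give
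$$E_s|e^{R_n}-1|\le\sqrt{2(e^{4x}-1)}\le\sqrt{8x}\,e^{2x}.$$

Neither $U_n$ nor $Q_n$ depends on the signs, so $E_s$ passes through the integral in (5). On the event $\{\varepsilon_n\le v/16\}$, whose probability tends to one,
$$E_sJ_n\le\sqrt{8\varepsilon_n}\;e^{v/8}\int_{\mathbb R^q}\sqrt{1+|h|^2}\;e^{-v|h|^2/8}\,dh=C\sqrt{\varepsilon_n}.$$
Thus $E_sJ_n\to0$ in probability, and
$$E\min(J_n,1)=E\big[E_s\min(J_n,1)\big]\le E\min(E_sJ_n,1)\to0.$$
This proves (5), and hence (1). Taking the $h$-marginal gives (2). ∎

## 6. Two complements

### Unequal cluster sizes and random slopes

Suppose that $Y_i\in\mathbb R^{m_i}$ with $m_i\le m$. Replace the random intercept by $Z_ib_i$, where $Z_i$ is a known $m_i\times r$ matrix with $|Z_i|\le L$, and the law $G$ of $b_i$ is symmetric on $[-M,M]^r$.

The error density then depends on the type $\tau_i=(m_i,Z_i)$, which lies in a finite union of compact balls. Write $\ell_{\tau,\eta}$ and $I_\tau$ for the corresponding log density and information matrix. Use type $\tau_i$ in the $i$th term of $S_n$, $V_n$ and $Q_n$. The theorem remains true, with the following changes to the proof.

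1. The proof of Lemma 1 gives bounds uniform in $\tau$, and joint continuity in $(\tau,a,\eta)$ on each ball. Hence $I_\tau$, $D_\tau(a,\eta)$ and $d_\tau(\eta)=\|\ell_{\tau,\eta}-\ell_{\tau,\eta_0}\|$ are continuous. By compactness, $v$, $\kappa$, $B'$ and $\omega_n$ can be chosen uniformly in $\tau$.

2. Redefine
$$d(\eta)^2=\frac1n\sum_id_{\tau_i}(\eta)^2,\qquad W_n=\frac1n\sum_iw(Y_i)^4.$$
Averaging $D_{\tau_i}\ge\kappa(|a|^2+d_{\tau_i}^2-t)$ at $a=X_i\beta$ gives (4) again. The rest of Lemma 2 is unchanged.

3. On $U_n$, the Cauchy–Schwarz inequality and $W_n\ge1$ give
$$\frac1n\sum_id_{\tau_i}(\eta)\,w(Y_i)^2\le\delta_nW_n.$$
The $d_\tau$ are uniformly bounded, so (6) holds after multiplying $\varepsilon_n$ by a constant.

Steps 1 and 3 are unchanged. In particular, the sign average needs only independence and symmetry of the $Y_i$.

### The abstract theorem of [2]

The auxiliary Theorem 3.1.1 of [2] deduces asymptotic normality from an assumed $\sqrt n$ contraction rate and an assumed quadratic expansion of the log integrated likelihood, uniform on compact sets. We did not need it, but it also follows from Lemma 3.

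Choose $M_n\to\infty$ so slowly that both the remainder in that expansion and $\log[\pi(h/\sqrt n)/\pi(0)]$ are $o_P(1)$ uniformly on $U=\{|h|\le M_n\}$. On $U$, the posterior is proportional to $g$ times the normal law, with $\sup_U|g-1|=o_P(1)$. Under the hypotheses of that theorem, both measures give $U$ mass tending to one in probability. Lemma 3 then gives the conclusion.
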